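\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Mixing rates of simple and non-backtracking walks]{Sharp comparison of the mixing rates of simple and non-backtracking random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare simple and non-backtracking random walks on non-regular graphs whose degrees are at least $d\geq3$, with no upper bound on the degrees. Let $\lambda$ bound the non-trivial spectrum of the simple walk. If $\lambda\geq\sqrt{2/d}$, we find the optimal bound on the norm of every power of the non-backtracking transition operator. For $n\geq 4$ steps it is $\lambda^{n-1}$, the same as for the simple walk. For arbitrary $\lambda$ we obtain $\max(\lambda,(d-1)^{-1/2})^{n-1}$ up to an absolute constant. On infinite graphs we prove a comparison at all times which needs no condition on $\lambda$ and allows vertices of degree $2$.
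\end{abstract}

\maketitle

\section{Results}

A random walk which is forbidden to retrace its last step is expected to reach equilibrium sooner than the simple random walk. On regular graphs, Alon, Benjamini, Lubetzky and Sodin \cite{ABLS} computed its mixing rate and confirmed this under a lower bound on the second eigenvalue. Lubetzky and Peres \cite{LP} then reduced its transition operator to blocks of size $2$, which gives the norms of all its powers. Biregular graphs are studied in \cite{Ke}, and sparse random graphs in \cite{BLP}. On general graphs, Neal \cite{Ne} showed that avoiding backtracking does not increase asymptotic variances, and Diaconis and Miclo \cite{DM} studied the spectral gap of second order chains under perturbations. The recent papers \cite{MT,AMT} count the real eigenvalues of the non-backtracking walk and bound its eigenvalues in terms of the degrees. To our knowledge, the only quantitative comparison of the two mixing rates on general non-regular graphs is due to Anantharaman \cite{An}. It loses a power of the spectral gap and a large power of the maximal degree. In this note we remove both losses and find the optimal bounds.

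Let $G=(V,E)$ be a connected, locally finite graph without loops or multiple edges. We write $D(x)\geq2$ for the degree of $x$, and $Q(x)=D(x)-1$. The simple random walk
$$P\phi(x)=\frac1{D(x)}\sum_{y\sim x}\phi(y)$$
is self-adjoint on $\ell^2(V,\pi)$, where $\pi(x)=D(x)$.

Let $B$ be the set of oriented edges, with the counting measure. The origin of $e$ is $o(e)$ and its reverse is $\hat e$. The map $O\phi(e)=\phi(o(e))$ is an isometry from $\ell^2(V,\pi)$ to $\ell^2(B)$. The non-backtracking walk and the simple walk act on $\ell^2(B)$ by
$$\cS f(e)=\frac1{Q(o(e))}\sum_{o(e')=o(e),\ e'\neq e}f(\hat e'),\qquad
\cS_0 f(e)=\frac1{D(o(e))}\sum_{o(e')=o(e)}f(\hat e').$$
We also consider the probability $P_n(x,y)$ that the non-backtracking walk started at the vertex $x$, with a uniform first step, is at $y$ after $n$ steps. We view $P_n$ as an operator on $\ell^2(V,\pi)$.

Let $\ell^2_o(V,\pi)$ be the orthogonal complement of $\ker(I-P^2)$, and $\ell^2_o(B)$ that of $O(\ker(I-P^2))$. If $G$ is finite and non-bipartite, these are the functions of mean zero. If $G$ is infinite, they are the whole spaces. \emph{All operator norms and spectra below refer to these subspaces.} With $\lambda_G=\norm P$, the quantities to compare with are
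$$\norm{P^n}=\lambda_G^n,\qquad \norm{\cS_0^n}=\lambda_G^{n-1}.$$

\subsection{Optimal bounds on the powers of $\cS$}
Suppose that $3\leq D(x)\leq D$ for all $x$. Write $\beta=1-\lambda_G^2$, and let $1-c_G$ be the top of the spectrum of $\cS^{*2}\cS^2$. It is proved in \cite{An} that
\begin{equation}\label{e:An}
c(D,\beta)\leq c_G\leq D^2\beta,
\end{equation}
for an explicit $c(D,\beta)$ of order $\beta^3D^{-12}$. From this it is deduced there that $\norm{\cS^n}\leq(1-c(D,\beta))^{\lfloor n/4\rfloor}$. Our main result is the following.

\begin{thm}\label{t:main}
Assume that $D(x)\geq d=q+1\geq3$ for all $x$, and let $\lambda_G\leq\lambda\leq1$.

(i) We have $\norm{\cS^2}\leq\kappa$, where $\kappa$ is the positive root of
$$\kappa^2-(1-q^{-2})\lambda\kappa-q^{-2}=0.$$

(ii) If $\lambda^2\geq2/d$, then $\norm{\cS^3}\leq\lambda^2+q^{-2}(1-\lambda^2)$, and
$$\norm{\cS^n}\leq\lambda^{n-1}\quad\text{for all }n\geq4,\qquad\qquad
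\norm{P_n}\leq\lambda^n\quad\text{for all }n\geq1.$$
\end{thm}

Thus, as soon as $\lambda_G\geq\sqrt{2/d}$, the non-backtracking walk contracts at least as much as the simple walk. This holds at every time on vertices, and from time $4$ onwards on edges. The threshold $\sqrt{2/d}$ is smaller than the Ramanujan value $2\sqrt{d-1}/d$. Part (i) gives the sharp form of \eqref{e:An}.

\begin{cor}\label{c:gap}
If $D(x)\geq q+1\geq3$ for all $x$, then
$$\frac35\,\beta\leq\frac{q^2-1}{q^2+1}\,\beta\leq c_G\leq\beta.$$
\end{cor}

\begin{rem}\label{r:opt}
None of the bounds of Theorem \ref{t:main} can be lowered. With $\lambda=\lambda_G$, part (i) is an equality for every $d$-regular graph. The bounds on $\norm{P_n}$ and on $\norm{\cS^n}$, $n\geq4$, are approached by graphs with the same $\lambda_G$ as any given finite graph. The bound on $\norm{\cS^3}$ is approached by graphs with the same $\lambda_G>0$ as any given finite $d$-regular bipartite graph. In particular, the bound $\lambda^{n-1}$ fails for $n=2$ and $n=3$. The examples are in \S\ref{s:opt}.
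\end{rem}

\subsection{Mixing rate for arbitrary $\lambda_G$}
Let $\rho$ be the spectral radius of $\cS$. Let $r_q(\lambda)$ be the largest modulus of a root of $qz^2-(q+1)\lambda z+1$, and put $r_\infty(\lambda)=\lambda$. For a $(q+1)$-regular graph, $\rho=r_q(\lambda_G)$ is the mixing rate found in \cite{ABLS}. In general, the two extreme degrees enclose the rate.

\begin{thm}\label{t:rate}
Assume that $q\leq Q(x)\leq q'$ for all $x$, where $2\leq q\leq q'\leq\infty$. Put $\rho_*=\max(\rho,q^{-1/2})$. Then
$$r_q(\lambda_G)\leq\rho_*\leq\max\big(r_{q'}(\lambda_G),q^{-1/2}\big)\leq\max(\lambda_G,q^{-1/2}),$$
and $\norm{\cS^n}\leq n\rho_*^{\,n-1}$ for all $n\geq1$.
\end{thm}

For the last of these three rates, the factor $n$ can be removed.

\begin{thm}\label{t:all}
There is an absolute constant $K$ such that, if $D(x)\geq q+1\geq3$ for all $x$, then
$$\norm{\cS^n}\leq K\max(\lambda_G,q^{-1/2})^{n-1}\qquad\text{for all }n\geq1.$$
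\end{thm}

\begin{rem}
The complete graph on $q+2$ vertices has $\lambda_G=1/(q+1)$ and $\rho=q^{-1/2}$. So the term $q^{-1/2}$ is necessary, and the threshold $2/d$ in Theorem \ref{t:main} cannot be replaced by a number smaller than $1/(d-1)$. We do not determine the best threshold between these two values, nor the best $K$.

On finite graphs, vertices of degree $2$ must be excluded. Replace each edge of the complete graph on $4$ vertices by a path of length $3$. The result is non-bipartite, so $\lambda_G<1$. But $\cS$ has period $3$, so $\norm{\cS^n}=1$ for all $n$.
\end{rem}

\subsection{Infinite graphs}
Here neither restriction is needed.

\begin{thm}\label{t:inf}
Assume that $G$ is infinite and that $D(x)\geq q+1\geq2$ for all $x$. Then, for all $n\geq1$,
$$\norm{P_n}\leq\lambda_G^n,\qquad\norm{\cS^n}\leq\frac{q+1}{q}\,\lambda_G^{n-1}.$$
In particular $\rho\leq\lambda_G$. Moreover, $\rho=1$ if and only if $\lambda_G=1$.
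\end{thm}

\begin{rem}
The condition $\lambda_G=1$ characterizes amenability \cite{DK}. The resulting criterion was proved by Ortner and Woess \cite{OW} for graphs of bounded degree in which small cycles are dense. For degrees bounded and at least $3$, see also \cite{An}. Theorem \ref{t:inf} removes these assumptions, and gives $P_n(x,y)\leq\sqrt{D(y)/D(x)}\,\lambda_G^n$.
\end{rem}

\section{Proof of Theorem \ref{t:main}}

\subsection{Operator relations}\label{s:op}
Let $\iota f(e)=f(\hat e)$, and let $\Pi=OO^*$ be the average over edges with the same origin. We also write $Q$ for multiplication by $Q(o(e))$, which commutes with $\Pi$. From the definitions,
$$\cS=C\iota\quad\text{with}\quad C=\Pi-Q^{-1}(I-\Pi),$$
$$\cS_0=\Pi\iota,\qquad P=O^*\iota O,\qquad P_n=O^*(\iota C)^nO.$$
This factorization is also the starting point of \cite{MT,AMT}. The operator
$$M_n=\cS^n\iota=C(\iota C)^{n-1}$$
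is self-adjoint, and has the same norm as $\cS^n$.

If $P\phi=\pm\phi$, then $\iota O\phi=\pm O\phi$. Hence $\iota$, $\Pi$ and $C$ preserve $\cH=\ell^2_o(B)$. In the decomposition $\cH=O(\ell^2_o(V,\pi))\oplus\ker\Pi$ we have
\begin{equation}\label{e:blocks}
\iota=\begin{pmatrix}P&R^*\\R&J\end{pmatrix},\qquad C=\begin{pmatrix}I&0\\0&-Q^{-1}\end{pmatrix},\qquad R^*R=I-P^2,\qquad JR=-RP,
\end{equation}
where the last two relations come from $\iota^2=I$. The proofs of Theorems \ref{t:main}, \ref{t:rate} and \ref{t:all} use only this structure, the value of $\norm P$, and the bounds on $Q$. We may therefore replace $\iota$ by $-\iota$ when convenient. The operator $Q$ may be unbounded, but we only apply it to vectors in the range of $Q^{-1}$.

We use Halmos's theorem on two projections \cite{Ha}, which follows from the polar decomposition of $R$. Let $\Pi$ be an orthogonal projection and $\iota$ a self-adjoint involution of a Hilbert space. Then the space is an orthogonal sum of subspaces on which both operators are scalar, and of a space $L^2(X_1)\oplus L^2(X_1)$ on which
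\begin{equation}\label{e:halmos}
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\iota=\begin{pmatrix}t&s\\s&-t\end{pmatrix},\qquad s=\sqrt{1-t^2}.
\end{equation}
Here $t$ is a real function on the measure space $X_1$, with $|t|<1$.

Theorem \ref{t:main} is trivial for $\lambda=1$, so let $\lambda<1$. In this section all functions are real. We have $|t|\leq\lambda_G$ on $X_1$, and $\Pi=0$ on the scalar part. We write the scalar part as $L^2(X_0)$, with $\iota=-t$, $t=\pm1$ and $s=0$. Put $X=X_0\sqcup X_1$. An element of $\cH$ is then a pair $(g,w)$ of functions in $L^2(X)$, with $g=0$ on $X_0$, and
$$\iota(g,w)=(tg+sw,\ sg-tw),\qquad C(g,w)=(g,\,-Q^{-1}w).$$
If $G$ is not regular, $Q$ need not be a multiplication operator on $X$. We only know that $Q\geq q$.

\subsection{Two and three steps}
Put $a=1/q$ and $C_0=\Pi+a(I-\Pi)$. Then $C=C_0C_1=C_1C_0$ for a contraction $C_1$, which is unitary if $G$ is $d$-regular. So $\norm{M_2}\leq\norm{C_0\iota C_0}$, with equality in the $d$-regular case. On $X_0$, the operator $C_0\iota C_0$ is $\pm a^2$. On $X_1$ it is a symmetric matrix of size $2$, with trace $(1-a^2)t$ and determinant $-a^2$. This proves (i), and the equality for regular graphs.

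To deduce Corollary \ref{c:gap}, take $\lambda=\lambda_G$. The equation for $\kappa$ gives
$$\beta=\frac{(1-\kappa^2)(\kappa^2-a^4)}{(1-a^2)^2\kappa^2}\leq\frac{1+a^2}{1-a^2}\,(1-\kappa^2)\leq\frac{1+a^2}{1-a^2}\,c_G.$$
Conversely, $O^*M_2O=P$, so $\norm{\cS^2}\geq\lambda_G$ and $c_G\leq\beta$.

From now on we assume $\lambda^2\geq2/d$. Let $f=(g,w)$ and $\iota Cf=(g',w')$. Then
$$\la f,M_3f\ra=\norm{g'}^2-\la w',Q^{-1}w'\ra.$$
This is at least $-a\norm f^2\geq-\lambda^2\norm f^2$. With $v=Q^{-1}w$, we have on $X_1$
$$g'^2=(tg-sv)^2\leq(t^2+a^2s^2)(g^2+q^2v^2),$$
and $q\norm v\leq\norm w$. The bound on $\norm{\cS^3}$ follows.

\subsection{A decreasing energy}
We treat $Q^{-1}$ as an unknown feedback lying between $0$ and $a$, and look for a quadratic Lyapunov function. This is the idea of the circle criterion in control theory. Put
$$\eps=1-\lambda^2,\qquad\ell=q\lambda^2-1,\qquad\Lambda=\lambda^2Q,\qquad[u,v]=\la u,\Lambda v\ra.$$
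The assumptions $\lambda^2\geq2/(q+1)$ and $q\geq2$ give
\begin{equation}\label{e:ell}
\ell\geq\eps,\qquad\ell+\eps\geq\tfrac23,\qquad[v,v]\geq(1+\ell)\norm v^2.
\end{equation}
Define three functions on $X$ by
$$\tau=\frac t\lambda,\quad\sigma=\sqrt{1-\tau^2},\quad c=\frac{\tau\eps}{s+\sigma}\quad\text{on }X_1,\qquad\qquad\tau=\lambda t,\quad\sigma=c=0\quad\text{on }X_0,$$
and let $\eta=c(s+\sigma)$. On $X_1$ we have $s^2-\sigma^2=\tau^2\eps$ and $s^2\geq\eps$. Therefore, on all of $X$,
\begin{equation}\label{e:c}
s=\sigma+\tau c,\qquad\eta=2c\sigma+\tau c^2,\qquad|\eta|\leq\eps,\qquad c^2\leq\tau^2\eps.
\end{equation}

Fix $f\in\cH$. For $k\geq0$, define $g_k,v_k$ by $\lambda^{-k}(\iota C)^kf=(\lambda^{-1}g_k,\,Qv_k)$. Then
$$g_{k+1}=\tau g_k-sv_k,\qquad\Lambda v_{k+1}=sg_k+\lambda tv_k.$$
We introduce
$$p_k=g_k-cv_k,\qquad y_k=\Lambda v_k-cg_k,\qquad z_k=y_k-v_k.$$
Using \eqref{e:c}, and $\eta=\tau\eps$ on $X_1$, the recursion becomes
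\begin{equation}\label{e:rot}
g_{k+1}=\tau p_k-\sigma v_k,\qquad y_{k+1}=\sigma p_k+\tau v_k.
\end{equation}
On $X_1$ this is a rotation. On $X_0$ we have $g_k=p_k=0$ and $\tau^2=1-\eps$. Hence the energy $E_k=\int(p_k^2+v_k^2)$ satisfies
\begin{equation}\label{e:E1}
E_k=\int(g_{k+1}^2+y_{k+1}^2)+\eps\int_{X_0}v_k^2.
\end{equation}
Expanding $p_k^2$ and substituting $cg_k=\Lambda v_k-y_k$, we get for $k\geq1$
\begin{equation}\label{e:E2}
\int(g_k^2+y_k^2)-E_k=\Delta_k:=2[v_k,v_k]+\int\big(z_k^2-(2+c^2)v_k^2\big).
\end{equation}
Since $c^2\leq\eps\leq\ell$, we have $\Delta_k\geq0$. So $E_{k-1}-E_k\geq\Delta_k\geq0$.

If $f=O\phi$, then $v_0=0$, $E_0=\lambda^2\norm\phi^2$ and $\norm{P_n\phi}=\lambda^{n-1}\norm{g_n}$. As $\norm{g_n}^2\leq E_{n-1}\leq E_0$, this proves $\norm{P_n}\leq\lambda^n$.

\subsection{Four steps and more}
For general $f$, put $N=\lambda^2\norm f^2$ and $\mu_n=\lambda^{3-n}\la f,M_nf\ra$. We must show that $|\mu_n|\leq N$ for $n\geq4$. Splitting the product $M_n$ in the middle gives
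\begin{align*}
\mu_{2k+1}&=\norm{g_k}^2-[v_k,v_k]=\int(p_kg_k-v_ky_k),\\
\mu_{2k+2}&=\la g_k,g_{k+1}\ra-[v_k,v_{k+1}]=\int(p_kg_{k+1}-v_ky_{k+1}).
\end{align*}
By \eqref{e:E1} and the Cauchy--Schwarz inequality, $|\mu_n|\leq E_2$ for all $n\geq6$.

Since $Q^2\geq2Q$, we have $N\geq\norm{g_0}^2+2[v_0,v_0]$. Hence
\begin{equation}\label{e:E0}
N-E_0\geq\Delta_0:=2[v_0,v_0]+\int\big(2cp_0v_0-(1-c^2)v_0^2\big).
\end{equation}
Because of the term $cp_0v_0$, the quantity $\Delta_0$ may be negative. We compensate it with the next steps, using that the same symmetric form $[\cdot,\cdot]$ appears at all times. On $X_1$, \eqref{e:rot} gives $p_0=\tau g_1+\sigma y_1=g_2+sv_1+\sigma y_1$. Thus
\begin{equation}\label{e:p2}
cp_0=\Lambda v_2-y_2+\eta v_1+c\sigma z_1.
\end{equation}
This also holds on $X_0$, where both sides vanish.

\medskip
\noindent\emph{The case $n\geq6$.}
We have $N-E_2\geq\Delta_0+\Delta_1+\Delta_2$. Insert \eqref{e:p2}. The terms containing $\Lambda$ add up to
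$$[v_0,v_0]+[v_0+v_2,v_0+v_2]+[v_2,v_2]+2[v_1,v_1],$$
and we apply \eqref{e:ell} to each of them. We find that $N-E_2$ is at least the integral of
$$(z_2-v_0)^2+(z_1+c\sigma v_0)^2+(2\ell+c^2-c^2\sigma^2)v_0^2+2\ell v_0v_2+2\eta v_0v_1+(2\ell-c^2)(v_1^2+v_2^2).$$
This function is non-negative, because $|\eta|\leq\ell$ and $c^2\leq\ell$. So $|\mu_n|\leq E_2\leq N$.

\medskip
\noindent\emph{The case $n=5$.}
By \eqref{e:E1}--\eqref{e:E0},
$$N-\mu_5\geq\Delta_0+\Delta_1+\norm{y_2}^2+[v_2,v_2]+\eps\int_{X_0}(v_0^2+v_1^2).$$
Insert \eqref{e:p2} again. The terms containing $\Lambda$ are now
$$[v_0+v_2,v_0+v_2]+[v_0,v_0]+2[v_1,v_1]\geq(1+\ell)\int(v_0^2+2v_1^2).$$
So $N-\mu_5\geq\int F+\eps\int_{X_0}(v_0^2+v_1^2)$, where
$$F=(\ell-1+c^2)v_0^2+(y_2-v_0)^2+2\eta v_0v_1+2c\sigma v_0z_1+z_1^2+(2\ell-c^2)v_1^2.$$
On $X_0$ we have $y_1=\tau v_0$ and $y_2=\tau v_1$, so
$$F+\eps(v_0^2+v_1^2)=(1+\ell)(v_0^2+2v_1^2)-4\tau v_0v_1.$$
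This is non-negative, since $(1+\ell)^2\geq1+\ell\geq2\lambda^2=2\tau^2$.

On $X_1$, \eqref{e:rot} gives $\sigma g_1=\tau y_1-v_0$, and hence $y_2-v_0=\tau z_1+(2\tau-c\sigma)v_1-2v_0$. We use $(y_2-v_0)^2\geq-\frac23v_0(y_2-v_0)-\frac19v_0^2$ to get
$$F\geq\big(\ell+\tfrac29+c^2\big)v_0^2+2\big(c\sigma-\tfrac\tau3\big)v_0z_1+z_1^2+2\gamma v_0v_1+\ell v_1^2,\qquad\gamma=\tau\Big(\eps-\frac23+\frac{\eps\sigma}{3(s+\sigma)}\Big).$$
Here $(c\sigma-\tau/3)^2\leq c^2+1/9$. The bracket in $\gamma$ lies in $[\eps-\frac23,\eps]$, so $|\gamma|\leq\ell$ by \eqref{e:ell}. Thus $F\geq0$ on $X_1$, and $\mu_5\leq N$.

For the other sign, $C\geq-a$ gives $\la f,M_5f\ra\geq-a\norm{M_2f}^2\geq-a\kappa^2\norm f^2$. Note that $2a^2\leq\frac34\lambda^2$, and that $\ell\geq\frac13$ by \eqref{e:ell}. Therefore
$$\kappa^2\leq(1-a^2)^2\lambda^2+2a^2=\lambda^2+2a^2\eps+a^4\lambda^2\leq\lambda^2\big(1+\tfrac34\eps+\tfrac1{16}\big)\leq\lambda^2(1+\ell)=q\lambda^4.$$
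This gives $\mu_5\geq-N$.

\medskip
\noindent\emph{The case $n=4$.}
Let $\xi=\sqrt{1-\tau}\,p_1+\sqrt{1+\tau}\,v_1$ on $X_1$, and $\xi=0$ on $X_0$. By \eqref{e:rot}, $E_1-\mu_4\geq\int\xi^2$. So $N-\mu_4\geq\Delta_0+\Delta_1+\int\xi^2$. In place of \eqref{e:p2} we use
$$cp_0=\Lambda v_1-(1-c\sigma)z_1-c\sqrt{1-\tau}\,\xi+(\eta-1-c^2)v_1.$$
To check this, substitute $\Lambda v_1=z_1+v_1+cg_1$ and use \eqref{e:c}: the right-hand side becomes $c(\tau g_1+\sigma y_1)$. The terms containing $\Lambda$ are
$$[v_0,v_0]+[v_0+v_1,v_0+v_1]+[v_1,v_1]\geq2(1+\eps)\int(v_0^2+v_0v_1+v_1^2).$$
Completing the squares in $z_1$ and $\xi$, we find that $N-\mu_4$ is at least the integral of
$$(2\eps+\eta-c^2\sigma^2)v_0^2+2\gamma'v_0v_1+(2\eps-c^2)v_1^2,\qquad\gamma'=\eps+\eta-c^2.$$
Both diagonal coefficients are at least $\gamma'$. Both are also at least $c^2\geq-\gamma'$, because $|\eta|\leq\eps$ and $c^2+c^2\sigma^2\leq\tau^2\eps+\sigma^2\eps\leq\eps$. So this quadratic form is non-negative, and $\mu_4\leq N$. Replacing $\iota$ by $-\iota$ changes the sign of $M_4$, so $-\mu_4\leq N$ as well. This completes the proof of Theorem \ref{t:main}. \qed

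\subsection{Optimality}\label{s:opt}
Let $G$ be finite. Replace every vertex by $m$ copies, and join two copies when the original vertices are adjacent. This only adds zeros to the spectrum of $P$, so $\lambda_G$ is unchanged. On the other hand, $\norm{\cS-\cS_0}\leq1/(2m-1)$. As $m\to\infty$ we get $\norm{\cS^n}\to\lambda_G^{n-1}$ and $\norm{P_n}\to\lambda_G^n$, for each $n\geq2$.

Now let $G$ be finite, $d$-regular and bipartite, with sides $V_1,V_2$ and $\lambda=\lambda_G>0$. Copy only the vertices of $V_1$. Then $\lambda$ is unchanged, and the degrees on the two sides are $d$ and $md$. Choose a unit vector $\phi\in\ell^2_o(V,\pi)$ supported on $V_2$, with $P^2\phi=\lambda^2\phi$, and put $f=C\iota O\phi$. Then
$$\la O\phi,\iota Cf\ra=\norm f^2=\lambda^2+q^{-2}(1-\lambda^2).$$
The function $\iota Cf$ is supported on edges with origin in $V_2$. Hence $\la f,M_3f\ra\geq\norm f^4-\norm f^2/(md-1)$, that is,
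$$\norm{\cS^3}\geq\lambda^2+q^{-2}(1-\lambda^2)-\frac1{md-1}.$$
This proves the claims of Remark \ref{r:opt}.

\section{Proof of Theorems \ref{t:rate} and \ref{t:all}}

In this section functions are complex valued.

\subsection{Dilation to the regular case}
The next lemma realizes $\cS$ as a compression of an operator which has the block structure found in \cite{LP} for regular graphs. The construction is modelled on the unitary dilation of a contraction \cite{SF}.

\begin{lem}\label{l:dil}
Let $0<a<1$ be such that $Q^{-1}\leq a$. There is an operator $\widetilde\cS$ on a Hilbert space containing $\cH$, with the following properties.

(a) For all $n\geq0$, $\cS^n$ is the compression of $\widetilde\cS^n$ to $\cH$.

(b) The spectra of $\cS$ and $\widetilde\cS$ coincide outside the disc $|z|\leq\sqrt a$.

(c) $\widetilde\cS$ is an orthogonal sum of scalar operators, with values in $\{\pm1,\pm a\}$, and of a direct integral of matrices
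$$S_t=\begin{pmatrix}1&0\\0&-a\end{pmatrix}\iota_t,\qquad\iota_t=\begin{pmatrix}t&s\\s&-t\end{pmatrix},\qquad s=\sqrt{1-t^2}.$$
\end{lem}

\begin{proof}
Since $-a\leq C\leq1$, we can set $W=((1-C)(C+a))^{1/2}$. Take copies $\cH_0=\cH,\cH_1,\cH_2,\dots$ of $\cH$. On their orthogonal sum, define $\widetilde C$ by
$$\begin{pmatrix}C&W\\W&1-a-C\end{pmatrix}\text{ on }\cH_0\oplus\cH_1,\qquad
\begin{pmatrix}0&\sqrt a\\\sqrt a&1-a\end{pmatrix}\text{ on }\cH_{2j}\oplus\cH_{2j+1}\quad(j\geq1).$$
These matrices have commuting entries, trace $1-a$ and determinant $-a$. So $\widetilde C=\widetilde\Pi-a(I-\widetilde\Pi)$ for an orthogonal projection $\widetilde\Pi$. Let $\tilde\iota$ act as $\iota$ on $\cH_0$, and exchange $\cH_{2j-1}$ with $\cH_{2j}$ for $j\geq1$. Put $\widetilde\cS=\widetilde C\tilde\iota$. Then (c) follows from \eqref{e:halmos}.

The operator $\widetilde\cS$ is block triangular in the decomposition $(\bigoplus_{j\geq1}\cH_{2j-1})\oplus\cH_0\oplus(\bigoplus_{j\geq1}\cH_{2j})$. Its diagonal blocks are $\sqrt a$ times the forward shift, $\cS$, and $\sqrt a$ times the backward shift. This gives (a) and (b).
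\end{proof}

The matrix $S_t$ is real and has determinant $a$. So its non-real eigenvalues have modulus $\sqrt a$. Taking $a=1/q$, we see that the spectrum of $\cS$ outside the disc $|z|\leq q^{-1/2}$ is real. This is the analogue of a result of Kotani and Sunada \cite{KS} on the unweighted non-backtracking matrix.

Still with $a=1/q$, the eigenvalues $\nu,\nu'$ of almost every $S_t$ have modulus at most $\rho_*$, and so do the scalars in (c). The matrix $S_t^n\iota_t$ is symmetric, with determinant $-a^n$. Its trace is $0$ for $n=0$ and $1-a$ for $n=1$, so in general it is $(1-a)\sum_{j=0}^{n-1}\nu^j\nu'^{\,n-1-j}$. Put $b=n\rho_*^{\,n-1}$, and note that $b^2\geq a^{n-1}$. Then
$$\norm{S_t^n}-\frac{a^n}{\norm{S_t^n}}\leq(1-a)b\leq b-\frac{a^n}b.$$
Hence $\norm{S_t^n}\leq b$, and $\norm{\cS^n}\leq n\rho_*^{\,n-1}$ by (a).

\subsection{The real spectrum}
The operator $\cS$ is unitarily equivalent to $\iota C$. For $|z|>\norm{Q^{-1}}$, let $Y=(z+JQ^{-1})^{-1}$. By \eqref{e:blocks}, $z-\iota C$ is invertible if and only if its Schur complement
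$$H(z)=z-P+R^*(zQ+J)^{-1}R$$
is invertible, and in that case
\begin{equation}\label{e:schur}
(z-\iota C)^{-1}=\begin{pmatrix}0&0\\0&Y\end{pmatrix}+\begin{pmatrix}I\\YR\end{pmatrix}H(z)^{-1}\begin{pmatrix}I&-R^*Q^{-1}Y\end{pmatrix}.
\end{equation}
For real $z>1/q$ we have $0<zq+J\leq zQ+J\leq zq'+J$. Taking inverses and using \eqref{e:blocks}, we obtain
\begin{equation}\label{e:sand}
\frac{q'z^2-(q'+1)zP+1}{q'z-P}\leq H(z)\leq\frac{qz^2-(q+1)zP+1}{qz-P}.
\end{equation}
The left-hand side is read as $z-P$ if $q'=\infty$.

If $z>\max(r_{q'}(\lambda_G),q^{-1/2})$, the left-hand side of \eqref{e:sand} is bounded below by a positive constant. So $z$ is not in the spectrum of $\cS$. Replacing $\iota$ by $-\iota$ gives the same conclusion for $-z$. This proves the upper bound on $\rho_*$. Next, a real root $z\in(0,1]$ of $q'z^2-(q'+1)\lambda_Gz+1$ satisfies $(q'+1)\lambda_G=q'z+1/z\geq(q'+1)z$. Hence $r_{q'}(\lambda_G)\leq\max(\lambda_G,q^{-1/2})$.

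For the lower bound, we may assume that $z_0=r_q(\lambda_G)>q^{-1/2}$, so that $z_0$ is a real root. Changing the sign of $\iota$ if necessary, we may also assume that $\lambda_G$ is in the spectrum of $P$. By \eqref{e:sand}, the bottom of the spectrum of $H(z_0)$ is at most $0$. The bottom of the spectrum of $H(z)$ is continuous in $z$, and positive for large $z$. So it vanishes at some $z\geq z_0$, and this $z$ is in the spectrum of $\cS$. Theorem \ref{t:rate} is proved. \qed

\subsection{Removing the factor $n$}
Let $\lambda=\max(\lambda_G,q^{-1/2})$. If $\lambda^2\geq2/3$, Theorem \ref{t:all} follows from Theorem \ref{t:main} with $d=3$ and from $\norm\cS\leq1$. So we assume $\lambda^2<2/3$. Below, $K$ denotes various absolute constants.

Put $Z=\cS/\lambda$. By Theorem \ref{t:rate}, the series
$$\Phi(u)=\sum_{n\geq0}u^nZ^n=(I-uZ)^{-1}$$
converges for $|u|<1$. We want to show that $\norm{Z^n}\leq K/\lambda$. We use the dilation away from $u=\pm1$, and a resolvent estimate of Ritt type near these two points.

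\medskip
\noindent\emph{Away from $\pm1$.}
Apply Lemma \ref{l:dil} with $a=\lambda^2$. The spectrum of $\widetilde\cS$ lies in the disc $|z|\leq\lambda$. So the scalars in (c) are $\pm\lambda^2$, and almost every $Z_t=S_t/\lambda$ satisfies $Z_t^2-2\cos\varphi\,Z_t+1=0$ for some real $\varphi$. By induction on $n\geq1$,
$$Z_t^{n+1}-Z_t^{n-1}=2\cos(n\varphi)Z_t-2\cos((n-1)\varphi).$$
Hence $\norm{Z^{n+1}-Z^{n-1}}\leq4/\lambda$. It follows that all Taylor coefficients of $\Psi(u)=(1-u^2)\Phi(u)$ have norm at most $4/\lambda$.

\medskip
\noindent\emph{Near $\pm1$.}
Let $z=\lambda(1+\omega)$, with $|\omega|\leq1/8$ and $m(\omega):=\Re\omega+|\Im\omega|>0$. Since $\lambda<\sqrt{2/3}$, we have
$$|z|-\lambda^2\geq\lambda/20,\qquad\Re z-|\Im z|\geq\lambda^2.$$
In particular $\norm Y\leq20/\lambda$ and $\norm{Q^{-1}Y}\leq20\lambda$. Given $g$, let $v=(zQ+J)^{-1}Rg$. With the scalar product linear in the second variable,
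$$\la g,H(z)g\ra=z\norm g^2-\la g,Pg\ra+\bar z\la v,Qv\ra+\la v,Jv\ra,\qquad|\la v,Jv\ra|\leq\lambda^2\la v,Qv\ra.$$
Add to the real part the imaginary part multiplied by the sign of $\Im z$. This gives
$$\sqrt2\,|\la g,H(z)g\ra|\geq\lambda\,m(\omega)\norm g^2+(\Re z-|\Im z|-\lambda^2)\la v,Qv\ra\geq\lambda\,m(\omega)\norm g^2.$$
So $H(z)$ is invertible, and \eqref{e:schur} gives $\norm{(z-\cS)^{-1}}\leq K/(\lambda^2m(\omega))$.

Now $\Phi(u)=z(z-\cS)^{-1}$ for $\omega=1/u-1$. If $|u|<1$ and $|\omega|\leq1/10$, then $2\Re\omega>-|\omega|^2$, so $m(\omega)\geq\frac9{10}|\omega|$. Hence $m\geq|\omega|/2$ on the disc of centre $\omega$ and radius $|\omega|/4$, and the previous estimate holds on that disc. By Cauchy's inequality, for such $u$,
\begin{equation}\label{e:ritt}
\norm{\Phi(u)}+\norm{\Phi'(u)}\leq\frac K{\lambda|1-u|^2}.
\end{equation}
Replacing $\iota$ by $-\iota$ gives the corresponding estimate near $u=-1$.

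\medskip
\noindent\emph{Conclusion.}
For $n<100$ we use Theorem \ref{t:rate}. Let $n\geq100$ and $r=1-1/n$. Fix a smooth function $\chi$ on the circle, equal to $1$ near $0$ and $\pi$, and supported within distance $1/20$ of these points. Then $r^nZ^n$ is the $n$-th Fourier coefficient of
$$\Phi(re^{i\theta})=\chi(\theta)\Phi(re^{i\theta})+\frac{1-\chi(\theta)}{1-r^2e^{2i\theta}}\,\Psi(re^{i\theta}).$$
For the first term, integrate by parts once and use \eqref{e:ritt}. Since $\int_0^{2\pi}|1\pm re^{i\theta}|^{-2}d\theta\leq2\pi n$, its contribution is at most $K/\lambda$. In the second term, the scalar factor is bounded in $C^2$ uniformly in $r$, so its Fourier coefficients are bounded in $\ell^1$. The contribution of this term is therefore also at most $K/\lambda$. As $r^n\geq1/4$, we get $\norm{Z^n}\leq K/\lambda$, which is Theorem \ref{t:all}. \qed

\section{Proof of Theorem \ref{t:inf}}

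We use edge weights of the kind introduced by Gabber and Galil \cite{GG} to bound adjacency operators. Let $\lambda>\lambda_G$ and $x_0\in V$. The function $h=\sum_{k\geq0}\lambda^{-k}P^k\delta_{x_0}$ is positive, and $Ph\leq\lambda h$. For $e=(x,y)$ put $b(e)=h(y)/h(x)$. Then
$$b(e)b(\hat e)=1,\qquad\sum_{o(e)=x}b(e)\leq\lambda D(x).$$
Let $L$ be multiplication by $\sqrt b$. All the operators involved preserve finitely supported functions, and on such functions $\iota=L\iota L$. Since $CO=O$, we obtain
\begin{equation}\label{e:fact}
P_n=(LO)^*\iota\,(LCL\,\iota)^{n-1}(LO),\qquad M_n=(LC)^*\iota\,(LCL\,\iota)^{n-2}(LC),
\end{equation}
for $n\geq1$ and $n\geq2$ respectively.

The second property of $b$ gives $\norm{LO}^2\leq\lambda$. For $o(e)=x$, the Cauchy--Schwarz inequality gives $|Cf(e)|^2\leq Q(x)^{-1}\sum_{o(e')=x}|f(e')|^2$. So $\norm{LC}^2\leq\lambda(q+1)/q$.

Finally, $LCL$ is block diagonal, with one symmetric block with non-negative entries for each vertex $x$. Let $f\geq0$ be supported on the edges with origin $x$, and put $u=Lf$. Applying the Cauchy--Schwarz inequality twice,
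$$\la f,LCLf\ra=\frac1{Q(x)}\Big(\Big(\sum_eu(e)\Big)^2-\sum_eu(e)^2\Big)\leq\frac1{D(x)}\Big(\sum_eu(e)\Big)^2\leq\lambda\norm f^2.$$
Hence $\norm{LCL}\leq\lambda$. We insert these three bounds in \eqref{e:fact} and let $\lambda$ decrease to $\lambda_G$. This proves both inequalities of the theorem, the case $n=1$ of the second being trivial.

It remains to show that $\lambda_G=1$ implies $\rho=1$. As $P$ has non-negative entries, there are unit vectors $\phi$ for which $\la\phi,P\phi\ra$ is arbitrarily close to $1$. We have $\cS\iota O\phi=O\phi$, so
$$\norm{(\cS-I)\iota O\phi}^2=2\la\phi,(I-P)\phi\ra.$$
Thus $1$ belongs to the spectrum of $\cS$. \qed

\end{document}
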